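\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{On escape of a gravitating stellar shell from a finite binding energy.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light spherical shell moves in the field of a central body and of heavy
shells of total relative mass $\eps$. With one heavy shell and a smooth return
map, invariant curves confine escape to an energy layer of width
$O(\eps^{2/5})$. We prove that one more shell, of arbitrarily small mass, can
widen this layer to a size independent of $\eps$, and that nearly all points of
the wider layer escape. The proof also covers return maps with square root
singularities. For an explicit open set of parameters it gives the exact
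limits, as $\eps\to0$, of the minimal energy sufficient for escape and of the
measure of the escaping set.
\end{abstract}

\maketitle

{\bf Two shells that barely touch can oscillate chaotically while staying as
close as one likes to a periodic motion. They then work as a clock with small
random errors. These errors are enough to carry a third shell across the
barriers in its phase space and to eject it.}

\section{Introduction}

Shell models replace a spherical star cluster by concentric shells, each made
of stars with a common energy and modulus of angular momentum \cite{henon}.
Computations with many shells show that initially bound shells can be ejected
\cite{yb}. For two shells, chaos was found numerically in \cite{my,bbb}.

Barkov, Bisnovatyi-Kogan, Neishtadt and Belinski \cite{bbnb} asked how strongly
bound an ejected shell can initially be. Following the treatment of comets in
\cite{pet}, they studied a massless shell in the field of one shell of relative
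mass $\eps$, and distinguished two cases. In type A the shells always cross with
nonzero relative velocity. Kolmogorov-Arnold-Moser (KAM) curves then confine
escape to energies $|h|=O(\eps^{2/5})$, and escape from this layer was inferred
by treating successive phases as random. In type B tangencies are possible and
the return map has square root singularities. For this type only numerical
results were obtained.

Here we add one shell, on a nearly circular orbit at the pericentre of the
heavy shell. Its mass may be comparable with that of the heavy shell or
arbitrarily smaller. We prove that, for suitable bounded motions of this pair,
the depth and the measure of the escaping set are of order one, in both types.
Nothing is assumed about the phases. The extra shell is essential in type A,
because of the KAM curves of \cite{bbnb}. Whether it can be removed in type B is
not decided here.

The result is an instance of Arnold diffusion. Drift driven by a horseshoe is
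known for generic smooth systems \cite{moe,gt}. In celestial mechanics, related
results are stochastic drift along resonances \cite{gkmr} and drift of semimajor
axes of widely separated planets \cite{cfg}. In our problem the forces are
discontinuous and the periods are comparable. The square root expansion at a
tangency goes back to \cite{nord}. Horseshoes near grazing were found for impact
oscillators in \cite{ikw}, and tangencies in Hamiltonian impact systems were
studied in \cite{prk}. We construct our horseshoe in the manner of the
anti-integrable limit \cite{aa}. We then compare escaping sets along its stable
and unstable directions, as in the Hopf and Brin-Pesin arguments for ergodicity
\cite{bp}. The singularities are handled by maximal functions, as in \cite{cdl}.

\section{The restricted problem with two heavy shells.}

Let $G=M=1$. Shells with masses $m_i$ and specific angular momenta $J_i$,
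$i=0,1,2$, move with continuous velocities according to
\begin{equation}\label{eq}
 \ddot r_i=\frac{J_i^2}{r_i^3}
 -\frac1{r_i^2}\Bigl(1+\frac{m_i}2+\sum_{j:\,r_j<r_i}m_j\Bigr).
\end{equation}
Shells 0 and 1 are called heavy, and $\eps=m_0+m_1$. In the restricted problem
$m_2=0$. We write $z=(r,p)=(r_2,\dot r_2)$ for the state of this light shell.
We assume that the $J_i$ are positive and distinct, and that
\begin{equation}\label{hyp}
 e=J_1^2/J_0^2-1\in(0,1),\qquad \nu=(1-e)^{-3/2}\ \mbox{ is irrational}.
\end{equation}

The heavy pair has a periodic motion, the {\it touching orbit}, in which shell 0
rests at its circular radius $q$ and shell 1 has pericentre $q$. At $\eps=0$
shell 1 has eccentricity $e$, and its pericentre, semimajor axis, apocentre and
period are
$$
 q=J_0^2,\qquad a=q/(1-e),\qquad Q=a(1+e),\qquad T=2\pi a^{3/2}.
$$
Small oscillations of shell 0 have frequency $\kappa=2\pi\nu/T$. For $\eps>0$ we
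keep the letters $q,Q,T,\kappa,\nu$ for the corresponding quantities, which
change by $O(\eps)$.

Put $\beta_j=\pi\{-j\nu\}$, where braces denote the fractional part. Call
$n\ge1$ {\it admissible} if
\begin{equation}\label{adm}
 0<\beta_n<\pi/2,\qquad \beta_j>\beta_n\quad\mbox{for }0<j<n .
\end{equation}
By (\ref{hyp}) there are infinitely many such numbers at $\eps=0$. Fix two of
them, $n<n'$, and put $N=nn'$. They remain admissible for small $\eps$.

The following quantities are evaluated at $\eps=0$:
$$
 V(r)=-\frac1r+\frac{J_2^2}{2r^2},\qquad r_*=2a,\qquad
 h_L=-\frac{(3N+2)^{-2/3}}{2a},
$$
\begin{equation}\label{hstar}
 h_*=\begin{cases}
 \max(V(q),h_L), & \mbox{if } J_2^2/2<q\quad\mbox{(type A)},\\
 V(Q), & \mbox{if } q<J_2^2/2<Q\quad\mbox{(type B)}.
 \end{cases}
\end{equation}
Thus $h_*<0$ does not depend on the masses. The number $J_2^2/2$ is the
pericentre of the parabolic orbit. If it exceeds $Q$, bound light shells never
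meet the heavy ones. As an example, $e=1/4$ allows $n=1$, $n'=3$, and then $h_L$
is about one fifth of the specific energy of shell 1.

Outside both heavy shells the light shell follows the Kepler flow $K^t$ with
Hamiltonian $h=p^2/2+V(r)-\eps/r$. Let $\phi$ be the time at which this Kepler
motion reaches its pericentre, so that $|dr\,dp|=|dh\,d\phi|$. The initial
states with $0\le\phi<T$ represent the energy-phase cylinder of \cite{bbnb}, with
the phase measured in units of time.

\begin{theorem}\label{main}
In types A and B, for every $\eta>0$ there is $\eps_0>0$ with the following
property. For any $m_0,m_1>0$ with $m_0+m_1<\eps_0$ there are motions of the
heavy pair, staying within $\eta$ of the touching orbit for all time, for which
the light shell escapes to infinity from every point of the annulus
$$
 h_*<h<0,\qquad 0\le\phi<T,
$$
except for a set of area less than $\eta$. In type B with $J_2^2>Q$, no point
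with $h<h_*-\eta$ escapes for these motions.
\end{theorem}

In the last case the minimal energy sufficient for escape therefore tends to
$-1/Q+J_2^2/(2Q^2)$, and the area of the escaping part of the half-cylinder
$h<0$ tends to $T|h_*|$.

We begin with the basic properties of the flow. From now on $\eps$ is small and
the heavy shells stay near the touching orbit, in particular inside $r<r_*$.

\begin{lemma}\label{flow}
(a) Solutions of (\ref{eq}) are unique and depend continuously on the initial
data and masses. For $m_2=0$ the flow of the light shell preserves area.

(b) Along each light orbit $h$ is bounded above. If $h\le0$ at some time, then
$h\le1/2$ at all times.

(c) Let $G$ send the light state at time $\tau$ to that at time $0$. Let $G'$ be
the same map for another heavy motion $r_i'$ and a time $\tau'$. Suppose that
$|\tau-\tau'|\le\Delta$, and that $|r_i-r_i'|\le\Delta$ on the common time
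interval. For bounded $|\tau|,|\tau'|$ and a compact set $D$, the map $G$ belongs
to $W^{1,1}_{\rm loc}$ and
\begin{equation}\label{L1}
 \int_D|\nabla G|\,dz\le C,\qquad \int_D|G-G'|\,dz\le C\Delta ,
\end{equation}
with $C$ independent of the heavy motions.
\end{lemma}

\pf (a) If $|r_i-r_j|\le d$, then
$\ddot r_i-\ddot r_j=(J_i^2-J_j^2)/r_i^3+O(\eps+d)$. For a small fixed $d$ this
has a fixed sign and is bounded away from zero. So $r_i-r_j$ vanishes at most
twice during each stay in $[-d,d]$, and the order of the shells just after any
meeting is determined. On compact sets of data and times, each solution is
thus a uniquely defined chain of a bounded number of Kepler arcs. A limit of
solutions has finitely many meetings for the same reason, and so is a solution.
This gives continuity. Kepler arcs and transversal crossings preserve area, and
tangencies occur only for a null set of initial states.

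(b) The energy $H=h+\sum_{i=0,1}m_i\max(0,1/r-1/r_i)\ge h$ satisfies
\begin{equation}\label{Hdot}
 \dot H=\sum_{i:\,r<r_i}m_i\dot r_i/r_i^2,\qquad
 \frac{d^2}{dt^2}\frac{r^2}2\ge2H+\frac1r .
\end{equation}
Hence $H$ changes only in $r<r_*$, at a rate $O(\eps)$. In any time interval on
which $H\ge0$, the inequality bounds the time spent in $r<r_*$ by a constant. So
$H(t)\le\max(H(0),0)+O(\eps)$. If $h(0)\le0$, then $H(0)\le O(\eps)$.

(c) Let $G_t$ be the map with $\tau=t$. By (a), on compact boxes its graph is
described by a bounded number of analytic equations and inequalities, with the
switching times as auxiliary variables and the heavy initial data as parameters.
So it is definable in the o-minimal structure $\mathbb R_{\rm an}$. We use two
properties of definable families \cite{dm}. Each member is $C^1$ off a closed
null set. Also, the number of monotonicity intervals of its components along a
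line is bounded uniformly over the family and the line.

It follows that $G_t$ is absolutely continuous, with uniformly bounded
variation, on every horizontal and vertical segment of a box. This proves the
first estimate. Let $\Phi'_t$ be the primed flow, and let $F,F'$ be the two
forces. Since $G_t$ is constant along unprimed orbits,
$$
 \frac d{dt}G_t(\Phi'_tz)=\bigl[(F'-F)\,\partial_pG_t\bigr](\Phi'_tz)
$$
almost everywhere. The function of $t$ being differentiated is continuous and
definable, hence absolutely continuous. Integrate the modulus in $t$ and $z$,
using area preservation. For each $r$ we have $\int|\partial_pG_t|\,dp\le C$,
while $\int|F'-F|\,dr\le C\Delta$. This gives the second estimate for
$\tau=\tau'$. A change of duration adds $O(\Delta)$. \eop

\section{Poincar\'e return map for the heavy shells.}

In this section the masses are fixed, and constants may depend on them. We
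choose the total energy of the pair so that, when shell 0 is circular, the
pericentre of shell 1 is $q+\delta$, with $\delta>0$ small.

A {\it contact} is a short time interval in which $r_0>r_1$. Between contacts
both shells are Keplerian. The motion between two contacts that are $n$ periods
of shell 1 apart is a {\it flight} of length $n$. The {\it advance} at a contact
is the pericentre time of the incoming Kepler orbit of shell 1 minus that of the
outgoing one.

\begin{theorem}\label{horse}
For all small $\delta$ and each $\omega\in\Sigma=\{0,1\}^{\mathbb Z}$ there is a
motion of the pair, within $O(\delta)$ of the touching orbit, made of blocks of
$N$ periods. Block $k$ consists of $n'$ flights of length $n$ if $\omega_k=0$,
and of $n$ flights of length $n'$ if $\omega_k=1$. Let $t_k$ be the first
apocentre time of shell 1 in block $k$, with $t_0=0$.

(a) Suppose that $\omega_j=\omega'_j$ for all $j\ge0$. Then for $k\ge0$ the
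lengths of the intervals $[t_k,t_{k+1}]$, and the radii on them as functions of
$t-t_k$, differ by at most $(C\delta)^{k+2}$. If instead $\omega_j=\omega'_j$ for
all $j\le0$, the same bound holds for $[t_{-k-1},t_{-k}]$.

(b) Changing $\omega_1$ from 1 to 0 changes the Kepler energies of shell 1 by
$O(\delta^2)$. It changes the advance at the $j$th pericentre in $[t_0,t_2]$ by
$\theta_j\delta+O(\delta^2)$, the advance being zero when there is no contact.
The $\theta_j$ do not depend on $\omega$, and $\theta=\sum_{j=1}^{2N}\theta_j>0$.
The ratios $\theta_j/\theta$ have finite limits as $\eps\to0$.
\end{theorem}

\pf We write $O_k$ for an analytic function of the small variables, including
$\delta$, that vanishes to order $k$ at the origin.

{\it Kepler motion.} Label a Kepler motion of the pair by $y=r_0-q$ and
$w=\dot r_0/\kappa$, taken at a pericentre of shell 1. The energy of shell 0
exceeds its circular value by $O_2$. So the energy of shell 1 is fixed by
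$\delta$ up to $O_2$, and its pericentre is $q+\delta+O_2$. From one pericentre
to the next, $y-iw$ is multiplied by $\exp(2\pi i\nu)$, up to $O_2$.

Let $g>0$ be the pericentre acceleration of shell 1 on the touching orbit. Near
a pericentre, $r_0-r_1$ has a nondegenerate maximum
$$
 x=y-\delta+O_2 ,
$$
and we may use $(x,w)$ as coordinates.

{\it A contact.} Suppose the incoming coordinates are $(x^-,w^-)$, with
$x^-=s^2$ and $s>0$. By the Morse lemma the entry time and state are analytic in
$(s,w^-,\delta)$, and the relative velocity at entry is $\sqrt{2g}\,s(1+O_1)$.
During the contact the accelerations of shells 0 and 1 change by $-m_1/r_0^2$ and
$m_0/r_1^2$. Divide the exit equation $r_0-r_1=0$ by the time since entry. The
implicit function theorem then gives the duration
$$
 \tau=\frac{2\sqrt{2g}}{g+\eps/q^2}\,s\,(1+O_1).
$$
Up to $O_2$, the contact changes the two velocities by $-m_1\tau/q^2$ and
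$m_0\tau/q^2$ and leaves the positions unchanged. The outgoing coordinates
$(x^+,w^+)$ thus satisfy $w^--w^+=m_1\tau/(\kappa q^2)+O_2$. We can therefore
take $(w^-,w^+,\delta)$ as independent variables. In these variables
\begin{equation}\label{contact}
 x^\pm=O_2,\qquad s=c\,(w^--w^+)+O_2,\qquad
 \mbox{advance}=b\,(w^--w^+)+O_2,
\end{equation}
where $c>0$ and $b=m_0\kappa/(m_1g)$.

{\it A flight.} For admissible $n$ we have $\sin2\pi n\nu\ne0$. So the values of
$x$ at the two ends of a flight, together with $\delta$, determine the end values
of $w$ analytically. For $x=0$ at both ends, the linearized solution is
\begin{equation}\label{flight}
 y-iw=\frac{\delta}{\cos\beta_n}\exp\bigl(i(\beta_n-2\beta_j)\bigr),
 \qquad j=0,\dots,n .
\end{equation}
It starts with $w=-\delta\tan\beta_n$ and ends with $w=\delta\tan\beta_n$. By
(\ref{adm}), $y-\delta$ is a negative multiple of $\delta$ for $0<j<n$.

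{\it Matching.} Prescribe lengths $n_l\in\{n,n'\}$, $l\in\mathbb Z$. Let $W_l$
be the pair of end values of $w$ on flight $l$. By (\ref{contact}) and
(\ref{flight}), the flights fit together exactly when
\begin{equation}\label{fix}
 W_l=\delta\tan\beta_{n_l}\,(-1,1)+R_{n_l}(W_{l-1},W_l,W_{l+1},\delta),
\end{equation}
where $R_n$ and $R_{n'}$ are $O_2$. On a ball of radius $O(\delta)$ in
$\ell^\infty$ the right side is a contraction with constant $C\delta$. At its
fixed point, $s>0$ at each prescribed contact and $x<0$ at all other
pericentres. Hence the fixed point gives a true solution of (\ref{eq}).

Suppose two sequences of lengths agree for $l\ge1$, and put
$d_k=\sup_{l\ge k}|W_l-W'_l|$. Then $d_0\le C\delta$, and (\ref{fix}) gives
$d_k\le C\delta\,d_{k-1}$ for $k\ge1$. Flight $l$ and the contact ending it are
determined analytically by $W_l,W_{l+1},\delta$. This proves (a) for the future,
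and the past is treated symmetrically.

By (\ref{contact}) and (\ref{fix}), flight $l$ contributes
$b\delta\tan\beta_{n_l}$, to first order, to the advance at each of its ends. So
each $\theta_j/b$ is a fixed linear combination of $\tan\beta_n$ and
$\tan\beta_{n'}$, and
$$
 \theta=2b\,(n'\tan\beta_n-n\tan\beta_{n'})>0,
$$
because $n'>n$ and $\beta_n>\beta_{n'}$. This proves (b). \eop

In particular, the non restricted problem of two shells has a horseshoe for all
small positive masses, whenever (\ref{hyp}) holds.

\section{Poincar\'e return map for the light shell.}

Let $\Pi^k_\omega$ send the light state at time $0$ to that at time $t_k$, and
let $\sigma$ be the shift. Give $\Sigma$ the measure of fair coin tossing, with
expectation $\mathbb E$. The map
$(\omega,z)\mapsto(\sigma\omega,\Pi_\omega^1z)$ preserves the product of this
measure and area.

The motion in the field of the touching orbit will be called the {\it limit
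system}. By Lemma \ref{flow}, as $\delta\to0$ the map $\Pi^1_\omega$ tends to the
time $NT$ map $\Pi_*$ of that system, uniformly in $\omega$ and on compact sets.

In the limit system shell 0 is at rest. By (\ref{Hdot}), between two moments at
which the light shell is outside both heavy shells, $h$ changes by $m_1f$, where
\begin{equation}\label{f}
 f=\sum\pm\frac1r .
\end{equation}
The sum is over the crossings of shell 1, with plus for an entry and minus for
an exit. Call an orbit segment {\it regular} if its crossings are transversal
and occur at distinct interior times. Near a regular segment $f$ is analytic in
$(h,\phi,m_0,m_1)$, including at zero masses. At zero masses, delaying the light
shell by $d\phi$ moves a crossing time by $\dot r\,d\phi/(\dot r-\dot r_1)$.
Therefore
\begin{equation}\label{df}
 \partial_\phi f=\sum\frac{\dot r\,\dot r_1}{r^2\,|\dot r-\dot r_1|}.
\end{equation}
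Below, $f$ refers to one passage of the light shell through $r<r_*$, and $f_k$
to the time between the $k$th and $(k+1)$th pericentres of shell 1.

\begin{lemma}\label{nonconst}
Let the masses be zero.

(a) If $\max(h_*,h_L)<h\le0$, then $\partial_\phi f\ne0$ on an open set of
regular phases.

(b) In type B, let $h_*<h<0$, and let $c_k$ be finitely many numbers with
$\sum c_k\ne0$. Then $\sum c_k\partial_\phi f_k\ne0$ on an open set of regular
phases.
\end{lemma}

We prove this separately for the two types. At a common radius,
\begin{equation}\label{speed}
 \dot r^2-\dot r_1^2=2h+1/a-(J_2^2-J_1^2)/r^2,
\end{equation}
which is strictly monotone in $r$. For given $h$, only finitely many phases per
period fail to be regular.

\subsubsection{Type A.}

Expression (\ref{speed}) is positive at $r=q$ and at $r=Q$, hence between them.
So a passage has one entry and one exit, both transversal, and
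$f=1/r_{\rm in}-1/r_{\rm out}$ is analytic in $\phi$. We have $f\ge0$ when
$r_{\rm in}=q$ and $f\le0$ when $r_{\rm in}=Q$. If $f$ were constant, it would
therefore vanish.

Let $\tau(\rho)$ be the time that the light shell spends in $r<\rho$ during the
passage. It is strictly increasing. The identity $f=0$ would give
$r_1(t+\tau(r_1(t)))=r_1(t)$ for every entry time $t$. Count $t$ from a
pericentre of shell 1. Then for each $t$, either $\tau(r_1(t))$ or
$2t+\tau(r_1(t))$ lies in $T\mathbb Z$. The first happens only at isolated $t$.
By continuity $2t+\tau(r_1(t))$ would be constant, which is impossible since
$\tau(r_1(t))$ is bounded. This proves (a).

\subsubsection{Type B.}

The pericentre of the light shell lies in $(q,Q)$. Expression (\ref{speed}) is
negative there and positive at $Q$. So tangencies occur at one radius, with a
speed $v>0$. The relative acceleration $\ddot r-\ddot r_1=\gamma$ there is
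positive, since $J_2^2>2q>J_1^2$.

In the $k$th period of shell 1, an outward tangency occurs for one phase
$\phi_k^+$ and an inward tangency for one phase $\phi_k^-$, modulo the period of
the light shell. Near such a tangency, at time $\bar t$,
$$
 r-r_1=\mp v\,(\phi-\phi_k^\pm)+\gamma\,(t-\bar t)^2/2+\dots
$$
Two crossings exist for $\pm(\phi-\phi^\pm_k)>0$, and none on the other side.
They contribute $(c+o(1))|\phi-\phi_k^\pm|^{-1/2}$ to (\ref{df}), with $c>0$
independent of $k$.

Group together the indices $k$ with equal $\phi_k^+$. In some group the sum of
the $c_k$ is nonzero. Let $\phi$ decrease to the phase of this group. Inward
tangencies at that phase produce no crossings on this side, and transversal
crossings give bounded terms. Hence $|\sum c_k\partial_\phi f_k|\to\infty$, which
proves (b). The same argument for one passage, with all weights equal to 1,
proves (a), including at $h=0$. \eop

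\section{Dynamics of the light shell in the restricted problem.}

Let $S_\omega$ be the set of initial states for which $r\to\infty$ as
$t\to+\infty$. Then $\Pi^k_\omega S_\omega=S_{\sigma^k\omega}$.

Up to a null set of $(\omega,z)$, the same set is obtained with $t\to-\infty$.
This is Schwarzschild's argument \cite{akn}. By Lemma \ref{flow}(b), an orbit
that escapes in only one direction of time visits some compact set infinitely
often in the other direction. By Poincar\'e recurrence for the map induced on
that set, almost every such orbit would return in both directions.

We first show that a symbol in the past, or in the future, affects $S_\omega$
by much less than $\delta$.

\begin{lemma}\label{key}
Let $\omega'$ be obtained from $\omega$ by changing only $\omega_{-1}$, or only
$\omega_1$. Let $D\subset\{h<0\}$ be compact. Then
$$
 \mathbb E\,\sup_\psi\Bigl|\int_{S_\omega}\psi\,dz-\int_{S_{\omega'}}\psi\,dz\Bigr|
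 \le C\delta^2|\ln\delta| ,
$$
where $\psi$ runs over the 1-Lipschitz functions with support in $D$ and values
in $[0,1]$.
\end{lemma}

\pf By the preceding remark and time reversal, it suffices to treat
$\omega_{-1}$. Fix $l\ge1$ and put
$$
 U_l=(\Pi^{10l}_{\omega'})^{-1}\Pi_\omega^{10l},\qquad
 z_k=\Pi_\omega^{10k}z,\qquad z'_k=\Pi_{\omega'}^{10k}U_lz .
$$
Then $z_l=z_l'$, and the map $(\omega,z)\mapsto(\omega',U_lz)$ preserves measure.
We claim that, uniformly in $l$,
\begin{equation}\label{hol}
 \mathbb E\int_D\min(1,|U_lz-z|)\,dz\le C\delta^2|\ln\delta| .
\end{equation}

Let $G_k$ and $G_k'$ be the backward maps over ten blocks, so that
$z_k=G_kz_{k+1}$ and $z'_k=G'_kz'_{k+1}$. By Theorem \ref{horse}(a) they satisfy
(\ref{L1}) with $\Delta_0=C\delta^2$, and with $\Delta_k=\delta^{8k}$ for
$k\ge1$.

Let $\mathcal M$ be the Hardy-Littlewood maximal operator over discs of radius
at most a small fixed $\rho_0$. For a continuous $G\in W^{1,1}_{\rm loc}$, the
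mean of $|G-G(\zeta)|$ over the disc $B(\zeta,\rho)$, $\rho\le\rho_0$, is at most
$C\rho\,\mathcal M|\nabla G|(\zeta)$. This follows by summing the Poincar\'e
inequality over the radii $2^{-j}\rho$. Put $d_k=|z_k-z_k'|$ and average the
triangle inequality over $B(z_{k+1},d_{k+1})\subset B(z'_{k+1},2d_{k+1})$. If
$d_{k+1}\le\rho_0/2$, we obtain
\begin{equation}\label{rec}
 d_k\le C(\Lambda_k+\Lambda'_k)\,d_{k+1}+L_k,
\end{equation}
where
$$
 \Lambda_k=1+\mathcal M|\nabla G_k|(z_{k+1}),\quad
 \Lambda'_k=1+\mathcal M|\nabla G'_k|(z'_{k+1}),\quad
 L_k=\mathcal M|G_k-G_k'|(z_{k+1}).
$$
By Lemma \ref{flow}(b), only points with $h\le1$ occur here. At other points we
set $\Lambda_k=\Lambda'_k=1$ and $L_k=0$. At large $r$ the maps are Keplerian,
so $\Lambda_k,\Lambda'_k\le C$ and $L_k\le C\Delta_k$. On the remaining compact
region we use (\ref{L1}) and the weak $L^1$ bound for $\mathcal M$. For all
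$\lambda$ larger than a constant this gives
\begin{equation}\label{weak}
 {\rm area}\{\Lambda_k>\lambda\}\le C/\lambda,\qquad
 {\rm area}\{L_k>\lambda\Delta_k\}\le C/\lambda ,
\end{equation}
and likewise for $\Lambda'_k$.

The numbers $\chi_k=\max(0,\ln(\delta^2\Lambda_k))$ are the values of one
function along an orbit of a measure preserving map. By (\ref{weak}) this
function has integral at most $C\delta^2$. The maximal ergodic inequality, which
holds for $\sigma$-finite measures, shows that $\sum_{j<k}\chi_j\le k$ for all
$k$ outside a set of measure $C\delta^2$. The same holds for the primed orbit.
Also, by (\ref{weak}), $L_k\le\delta^{4k}$ for all $k\ge1$ outside a set of
measure $C\delta^4$. Off these sets,
$$
 \prod_{j<k}C(\Lambda_j+\Lambda'_j)\le(C'\delta^{-2})^k .
$$
All the factors exceed 1. We now iterate (\ref{rec}) downward from $d_l=0$. For
$k\ge1$ we get $d_k\le\sum_{j\ge1}(C'\delta^2)^j<\rho_0/2$, which justifies each
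step, and finally $d_0\le L_0+C\delta^2$. By (\ref{weak}),
$\int_D\min(1,L_0)\,dz\le C\delta^2|\ln\delta|$. This proves (\ref{hol}).

Let $S^l_\omega$ consist of those $z$ for which $z_l$ has $r>r_*$, $p>0$ and
$h\ge0$. These sets increase to $S_\omega$. Such a state $z_l$ escapes for every
heavy motion, so $U_lS^l_\omega\subset S_{\omega'}$. Consequently
$$
 \int_{S_{\omega'}}\psi\,dz\ \ge\ \int_{S^l_\omega\cap D}\psi\circ U_l\,dz
 \ \ge\ \int_{S_\omega^l}\psi\,dz-\int_D\min(1,|U_lz-z|)\,dz .
$$
Let $l\to\infty$, apply Fatou's lemma to (\ref{hol}), and then exchange $\omega$
and $\omega'$. \eop

We now prove Theorem \ref{main}. Let $u_\delta(z)$ be the probability that
$z\in S_\omega$. Keep the masses fixed, and let $u$ be any weak-$*$ limit of
$u_\delta$ as $\delta\to0$. The identity
$S_{\sigma\omega}=\Pi^1_\omega S_\omega$ gives $u\circ\Pi_*=u$. Thus $u$ extends
to a function of $(t,z)$ that has period $NT$ and is constant on orbits of the
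limit system. All statements about $u$ hold almost everywhere. We shall show
that $u=1$ on nearly all of the annulus.

\medskip
{\it Step 1: an additional invariance.} Let $\omega'$ differ from $\omega$ in
$\omega_1$, and put $Y=(\Pi_\omega^2)^{-1}\Pi^2_{\omega'}$. Consider an open set
$\mathcal O$ on which $h<0$ at times $0$ and $2NT$ in the limit system. Suppose
that, on compact subsets of $\mathcal O$, the maps $\Pi^2_\omega$ are uniformly
smooth for small $\delta$ and
\begin{equation}\label{Y}
 Yz=z\pm\delta X_A(z)+O(\delta^2),
\end{equation}
where $X_A$ is the Hamiltonian vector field of a smooth function $A$. Then
\begin{equation}\label{inv}
 X_Au=0\quad\mbox{on }\mathcal O
\end{equation}
in the sense of distributions.

To see this, take a smooth $\varphi\ge0$ with compact support in $\mathcal O$.
Apply Lemma \ref{key} to $\sigma^2\omega$ and $\sigma^2\omega'$, which differ in
the symbol $-1$, with $\psi$ proportional to $\varphi\circ(\Pi^2_\omega)^{-1}$.
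It shows that $\int_{S_{\omega'}}\varphi\circ Y$ and $\int_{S_\omega}\varphi$
differ by $o(\delta)$ in mean. Applied to $\omega$ and $\omega'$, it shows the
same for $\int_{S_\omega}\varphi$ and $\int_{S_{\omega'}}\varphi$. Dividing by
$\delta$ gives $\mathbb E\,|\int_{S_{\omega'}}X_A\varphi\,dz|\to0$. Hence
$\int u\,X_A\varphi\,dz=0$.

\medskip
{\it Step 2: long periods, both types.} Let $\max(h_*,h_L)<h<0$. At $\eps=0$ the
period of the light shell exceeds $(3N+2)T$. Since $N\ge2$, in $r\le r_*$ we have
$d^2(r^2/2)/dt^2=2h+1/r\ge1/(4a)$. So a passage through this region takes at most
$8a^{3/2}<2T$. For small $\eps$, each arc in $r>r_*$ therefore lasts longer than
$3NT$.

Let $\mathcal O$ consist of the states with these energies that stay in $r>r_*$
for $0\le t\le2NT$. There $\Pi^2_\omega=K^{t_2}$. By Theorem \ref{horse}(b),
(\ref{Y}) holds with $A=\theta h$.

Label the arcs in $r>r_*$ by their energy and starting time. By (\ref{inv}), $u$
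does not depend on the starting time over an interval longer than its period
$NT$. So on these arcs $u=u(h)$. For $h>0$ we have $u=1$ on outgoing arcs by
definition, and on incoming arcs by Schwarzschild's argument.

Invariance under one passage now reads
$$
 u(h)=u(h'),\qquad h'=h+m_1f(h,\phi).
$$
Fix $\alpha>\max(h_*,h_L)$. By Lemma \ref{nonconst}(a) and compactness, for
small $\eps$ every $h\in[\alpha,0]$ has a regular phase with
$\partial_\phi f\ne0$. Near it $(h,h')$ are local coordinates. So $u(h)=u(h')$
for almost all pairs in a rectangle, and $u$ is constant near $h$. Thus $u(h)$ is
constant on a neighbourhood of $[\alpha,0]$, and the constant is 1.

States in $r\le r_*$ leave this region with an energy change $O(\eps)$. Since
$\alpha$ was arbitrary, we conclude that for every $\alpha>\max(h_*,h_L)$ and all
sufficiently small $\eps$,
\begin{equation}\label{top}
 u=1\quad\mbox{on }\{\alpha\le h\le0\}.
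\end{equation}
This is all that is needed in type A, and in type B if $h_*\ge h_L$.

\medskip
{\it Step 3: the rest of the annulus in type B.} Let $h_*<\alpha<h_L$, and
consider energies in $[\alpha,h_L/2]$. The pericentre of the light shell exceeds
$q$ by a fixed amount. So the light shell is outside both heavy shells whenever
shell 1 is near its pericentre. This gives the exact factorization
$$
 \Pi^2_\omega=P_{2N}K^{-a_{2N}}P_{2N-1}\cdots P_1K^{-a_1}P_0 .
$$
Here $a_j$ is the advance at the $j$th pericentre, and the $P_j$ are the flows of
the light shell along the successive Kepler arcs of shell 1.

Let $h^{(j)}(z)$ be the value of $h$ at the $j$th pericentre of shell 1 in the
limit system. Near a point that is regular on $[0,2NT]$, all the factors are
smooth in the state and in the energy of shell 1. By Theorem \ref{horse}(b),
(\ref{Y}) holds there with
$$
 A=\sum_{j=1}^{2N}\theta_jh^{(j)} .
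$$
If both $z$ and $\Pi_*z$ are such points, then near $z$ the function $u$ is
annihilated by $X_A$ and by $X_{A\circ\Pi_*}$. Since
$h^{(j)}\circ\Pi_*=h^{(j+N)}$, we have
$$
 \frac{A\circ\Pi_*-A}{\theta m_1}=\sum_kc_kf_k,\qquad
 c_k=\sum_{k-N<j\le k}\frac{\theta_j}\theta,\qquad \sum_kc_k=N .
$$
Moreover $A/\theta\to h$ in $C^1$ near regular points as $\eps\to0$. So the
Poisson bracket of $A$ and $A\circ\Pi_*$, divided by $\theta^2m_1$, tends to
$\pm\sum c_k\partial_\phi f_k$, whatever the ratio $m_0/m_1$.

By Lemma \ref{nonconst}(b), there are finitely many open rectangles in
$(h,\phi)$ on which this bracket is nonzero for all small $\eps$, and whose
energy ranges cover $[\alpha,h_L/2]$. On each of them two independent vector
fields annihilate $u$, so $u$ is constant there.

At $\eps=0$ the map $\Pi_*$ rotates each energy level, by an irrational angle
for all but countably many $h$. Hence, if two rectangles have overlapping energy
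ranges, an iterate of one meets the other. Also, finitely many iterates of the
rectangles cover $\{\alpha\le h\le h_L/2\}$ up to area less than $\eta/4$. By
continuity both facts persist for small $\eps$. Since $u\circ\Pi_*=u$, the first
fact shows that all the constants agree, and by (\ref{top}) they equal 1. The
second shows that $u=1$ on $\{\alpha\le h\le0\}$ up to area $\eta/4$.

\medskip
{\it Step 4: end of the proof.} Choose $\alpha$ with $T(\alpha-h_*)<\eta/4$, and
then choose $\eps_0$ as required in Steps 2 and 3. These choices do not depend
on $u$. For every weak limit $u$, the integral of $1-u$ over the annulus of
Theorem \ref{main} is at most $\eta/2$. The annulus is a bounded subset of the
phase plane. Hence, for all sufficiently small $\delta$, the expected area of its
non-escaping part is less than $\eta$. This bound is then attained by a set of
sequences $\omega$ of positive probability.

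Finally, suppose that $J_2^2>Q$ in type B. Then $V$ decreases up to and slightly
beyond $Q$. For small $\eps$ and $\delta$, a Kepler orbit with $h<V(Q)-\eta$
stays outside the range of both heavy shells, and so remains bound. \eop

\section{Escape in the non restricted problem.}

\begin{theorem}\label{full}
In types A and B, let $\eta>0$, and let $m_0,m_1>0$ be sufficiently small. Then
for all sufficiently small $m_2>0$, system (\ref{eq}) has a nonempty open set of
initial conditions from which shell 2 escapes to infinity, with $h<h_*+\eta$ and
with the heavy pair within $\eta$ of the touching orbit.
\end{theorem}

\pf Orbits that escape with $h=0$ form a null set. So Theorem \ref{main}, with a
smaller $\eta$, gives a solution with $m_2=0$ that starts in the required region
and escapes with $h>0$. At some finite time it satisfies
$$
 p>0,\qquad p^2/2-(1+\eps+m_2)/r>0 .
$$
By Lemma \ref{flow}(a) these inequalities persist for nearby initial data and
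small $m_2$. By (\ref{eq}), $\dot p\ge-(1+\eps+m_2)/r^2$ whatever the other
shells do. So the left side of the second inequality cannot decrease afterwards,
and $r\to\infty$. \eop

\section{Conclusion.}

The law $\eps^{2/5}$ for the depth and the measure of the escape domain does not
survive the addition of one more shell, however light. Near a touching orbit two
shells have a horseshoe of arbitrarily small size. It shifts the phase of the
outer shell at freely chosen moments, and these shifts eject nearly all light
shells from an annulus whose width does not depend on the masses.

In type B this annulus contains all negative energies at which tangencies with
shell 1 are possible. If also $J_2^2>Q$, its lower edge $-1/Q+J_2^2/(2Q^2)$ is
the exact limiting threshold for heavy motions near the touching orbit. In the
other cases $|h_*|$ is only a lower bound for the depth. The heavy motions used
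are special, and no estimate of the escape time has been obtained.

\end{document}
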